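\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\proclaim}[2]{\medbreak\noindent{\bf #1} {\sl #2}\medbreak}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Phase-parameter relation in measure]
{The phase-parameter relation in measure and a Khintchine law for the
critical orbit of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the kneading sequence of a random parameter in a window of
length $r$ with the itinerary of a random point in the corresponding
window of the phase space. For unimodal maps of critical order $\ell$, the
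total variation distance between the first $L$ symbols has exact order
$\min\{1,Lr^{1/\ell}\}$ when $L\ge r^{-\eps}$. This holds at almost every
non-regular parameter of a non-trivial analytic family, and of a generic
smooth family. We deduce that the phase-parameter maps of Avila and
Moreira, which they proved to be quasisymmetric, are asymptotically affine
in measure. We also determine the recurrence of the typical non-regular
critical orbit: for non-increasing $\delta_n$, it comes within $\delta_n$
of the critical point at infinitely many times $n$ if and only if
$\sum\delta_n=\infty$. The number of such times obeys an asymptotic
formula with square root error, up to logarithms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper a unimodal map is an even map $f$ of $I=[-1,1]$ whose only
critical point is a maximum at $0$, of some order $\ell>1$ (smoothness is
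specified in \S\ref{prelim}). It is regular if it is hyperbolic and its
critical orbit is infinite. An analytic family with $\ell=2$ is
non-trivial if its regular parameters are dense. The quadratic family is
the basic example.

Avila and Moreira \cite{AM2} proved that a non-trivial analytic family
satisfies the \emph{Phase-Parameter relation} at almost every non-regular
parameter. This means that certain natural maps from phase intervals to
parameter windows are quasisymmetric, with constants tending to $1$. Such
maps can distort lengths by powers and can be singular, and the lamination
by topological classes is in fact singular \cite{AM3}. So probabilities
computed in the phase space reach the parameter space only with a loss.
We show that the loss disappears if orbits are observed for a limited
time, and we find the exact order of this time.

Let $f_t$ be a one-parameter family, $f=f_{t_0}$ and $v=f(0)$. We call
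$t_0$ \emph{good} if $f$ is Collet-Eckmann and subexponentially recurrent,
has a topologically exact renormalization with repelling periodic orbits,
and Tsujii's transversality sum
\begin{equation}\label{tau}
\tau=\sum_{j\ge0}\frac{\partial_tf_t(f^j(0))|_{t=t_0}}{Df^j(v)}
\end{equation}
is not zero (see Definition \ref{good}). Almost every non-regular
parameter of a non-trivial analytic family is good (Corollary D). Consider
the windows
$$
J=[t_0-r/2,t_0+r/2],\qquad W=v+\tau(J-t_0).
$$
Let $\Delta(r,L)$ be the total variation distance between the laws of
$$
\big(\sgn f_t^{j}(f_t(0))\big)_{0\le j<L}
\qquad\text{and}\qquad
\big(\sgn f^{j}(y)\big)_{0\le j<L},
$$
where $t$ is uniform in $J$ and $y$ is uniform in $W$. Our main result is
the following.

\proclaim{Theorem A.}{Let $f_t$ be a family of unimodal maps of order
$\ell$.

{\rm(1)} At every good parameter there is $C>0$ such that, for every
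$\eps>0$, every sufficiently small $r$ and every $L\ge r^{-\eps}$,
$$
C^{-1}\min\{1,Lr^{1/\ell}\}\le\Delta(r,L)\le CLr^{1/\ell}.
$$

{\rm(2)} At almost every good parameter, $\Delta(r,L)\to1$ when $r\to0$
and $Lr^{1/\ell}\to\infty$.}

The window $W$ reaches macroscopic size after $O(\log(1/r))$ iterates, so
the two laws agree for an exponentially longer time. The upper bound comes
from a coupling of the orbits themselves (Proposition \ref{coupling}).

The windows used in \cite{AM2} lie just inside the range of Theorem A. Let
$I_i$ be the principal nest of $f$, let $R_i$ be the first return map to
$I_i$, and let $I_i^*$ be the component of its domain containing $R_i(0)$.
Let $\mathcal U_i$ be the set of components of the domain of the first
landing map to $I_{i+1}$ which lie in $I_i^*$. The phase-parameter map
$\Xi_i$ takes $I_i^*$, and each $U\in\mathcal U_i$, to the window of
parameters for which $R_i(0)$ lies in the continuation of that interval.
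Estimate PhPa1 of \cite{AM2} says that $\Xi_i$ is quasisymmetric on the
endpoints of these intervals. We add that it is asymptotically affine in
measure.

\proclaim{Theorem B.}{At almost every non-regular parameter of a
non-trivial analytic one-parameter family,
$$
\lim_{i\to\infty}\sum_{U\in\mathcal U_i}
\left|\frac{|\Xi_i(U)|}{|\Xi_i(I_i^*)|}-\frac{|U|}{|I_i^*|}\right|=0.
$$}

\subsection{Application: recurrence of the critical orbit}

The Phase-Parameter relation gives
$\limsup(-\log|f_t^n(0)|)/\log n=1$ at almost every non-regular parameter
\cite{AM1,AM2}. Gao and Shen \cite{GS} proved the upper bound on this
exponent at almost every summable transversal parameter of a smooth
family. For the quadratic family, Bylund \cite{By} proved that
$|f_t^n(0)|<\delta_n$ holds infinitely often, almost surely, when
$\delta_n$ is non-increasing, decays at most polynomially, and
$$
\sum \frac{\delta_n}{\log n}\,\vartheta^{(\log^*n)^3}=\infty
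$$
for a certain $\vartheta<1$. He left open the case
$\delta_n=1/(n\log n)$. Theorem A leads to the complete answer.

At a good parameter, let $p$ be the period of the last renormalization,
and let $\mu$ be the absolutely continuous invariant probability of
$f_t^p$ on the central interval. We will see that
$\mu((-\delta,\delta))/2\delta$ has a positive finite limit as
$\delta\to0$.

\proclaim{Theorem C.}{Let $f_t$ be a family of unimodal maps of order
$\ell$, and let $\delta_n\ge0$ be any sequence tending to $0$. For almost
every good $t$ and every $\eps>0$,
$$
\#\{n\le N:|f_t^n(0)|<\delta_n\}
=M_N+O\big((1+M_N)^{1/2}\log^{3/2+\eps}(2+M_N)\big),
$$
where $M_N=\sum_{n\le N,\ p|n}\mu((-\delta_n,\delta_n))$.}

\proclaim{Corollary D.}{The good parameters have full measure among

{\rm(i)} the non-regular parameters of a non-trivial analytic family;

{\rm(ii)} the non-regular parameters of a generic $C^k$ family with
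non-degenerate critical point, $4\le k\le\infty$;

{\rm(iii)} the non-regular, finitely renormalizable parameters of the
unimodal family $x\mapsto t-x^d$, $d$ even.

\noindent In each case, given a non-increasing sequence $\delta_n$, for
almost every such parameter $|f_t^n(0)|<\delta_n$ has infinitely many
solutions if and only if $\sum\delta_n=\infty$.}

For generic smooth families, the recurrence estimate of \cite{AM2} was
subexponential.

\subsection{Sharpness and related work}

Theorem A is sharp up to the constant $C$, and the criterion in Corollary
D is necessary and sufficient. We do not prove new cases of the dichotomy
between regular and Collet-Eckmann maps: that dichotomy is an input to
Theorem B and Corollary D. Generic $C^2$ and $C^3$ families, and
multimodal maps, are not treated.

The comparison of phase and parameter derivatives goes back to Benedicks
and Carleson \cite{BC} and Tsujii \cite{Ts}. Schnellmann \cite{Sc}
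transferred limit theorems from the phase space to the parameter space for
piecewise expanding maps. Aspenberg, Baladi and Persson \cite{ABP} did so
for a Cantor set of quadratic maps near a Misiurewicz parameter. The time
scale $r^{-1/2}$ appears in a numerical conjecture of Hammel, Yorke and
Grebogi \cite{HYG} on the shadowing of quadratic orbits with noise $r$.
Dobbs and Korepanov \cite{DK} found the longer scale $r^{-1}$ for the
breakdown of Birkhoff averages near a Misiurewicz parameter.

\subsection{Outline of the proof of Theorem A}

There are three steps. No parameter exclusion or complex extension is
involved.

\noindent(1)\, If the orbit of $y\in W$ stays at distance $Cr^{1/\ell}$
from $0$ for $L$ iterates, then it is shadowed by the critical orbit of
$f_t$ for some $t=\Phi(y)$. The map $\Phi$ is injective, and its
distortion is governed by $r\sum_{j<L}|f^j(y)|^{-\ell}$.

\noindent(2)\, This sum involves only the map $f$. Its truncated mean is
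$O(Lr^{1/\ell})$, so $\Phi$ almost preserves normalized length. In
particular $\Phi$ reaches almost all of $J$.

\noindent(3)\, After about $r^{-1/\ell}$ iterates, orbits come close
enough to $0$ to detect that the critical value has moved. This produces
itineraries which are possible in one window and impossible in the other.

\subsection{Structure of the paper}

Definitions and quoted results are in \S\ref{prelim}. The estimates for a
single map are in \S\ref{expansion} and \S\ref{statistics}, and $\Phi$ is
constructed in \S\ref{phpa}. The three theorems are proved in
\S\S\ref{pfA}--\ref{pfC}, and the corollary in \S\ref{pfD}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}

Let $B_s=(-s,s)$. For the base map $f=f_{t_0}$ we write $x_j=f^j(x)$,
$c_j=f^j(0)$, $v=c_1$ and $D_j=|Df^j(v)|$. Constants $C>0$ and
$\kappa,\theta\in(0,1)$ depend on the family and on $t_0$, and may change
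from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$
if also $B\lesssim A$. For measures, $\|\cdot\|$ is the total variation
norm.

\subsection{Good parameters}

A \emph{unimodal map of order $\ell>1$} is an even $C^1$ map $f:I\to I$
whose only critical point is a maximum at $0$, which is $C^3$ elsewhere,
and such that $|\psi\circ f|=|\phi|^\ell$ near $0$. Here $\phi,\psi$ are
$C^3$ diffeomorphisms of $\R$ with $\phi(0)=\psi(f(0))=0$. A
\emph{family} of such maps is a $C^1$ map $(t,x)\mapsto f_t(x)$, with $t$
in an interval, such that $\partial_tf_t(x)$ and
$\log(|Df_t(x)|/|x|^{\ell-1})$ are Lipschitz in $(t,x)$. Every $C^4$
family with non-degenerate critical point qualifies, with $\ell=2$.

\begin{definition}\label{good}
An interior parameter $t_0$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] The critical orbit is infinite. For some $p\ge1$ and some
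symmetric interval $T$, the map $f^p:T\to T$ is unimodal up to
orientation and has only hyperbolic repelling periodic orbits. It is
topologically exact on the interval $K\subset\inter T$ with endpoints
$c_p$ and $c_{2p}$.
\item[(G2)] $\liminf j^{-1}\log D_j>0$.
\item[(G3)] $\lim j^{-1}\log|c_j|=0$.
\item[(G4)] The sum $\tau$ in \eqref{tau} is not zero.
\end{itemize}
\end{definition}

\subsection{Normalization}\label{normal}

Reversing the orientation if necessary, let $f^p$ have a maximum at $0$.
Since $c_{3p}\in\inter K$, we have $|c_{2p}|<c_p$. So if $b$ is slightly
larger than $c_p$, then $f_t^p$ maps $[-b,b]$ into its interior for $t$
near $t_0$. Rescaling $[-b,b]$ to $I$, we get a family for which $t_0$ is
good with period $1$ and transversality sum $\pm\tau Df^{p-1}(v)/b$.

This replacement does not affect Theorem A. The signs of the omitted
iterates are constant on $J$ and $W$. Moreover, $f^{p-1}$ sends the
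uniform law on $W$ to within $O(r)$ of the uniform law on the new window.
After an affine change of parameter, we may therefore assume that
$$
t_0=0,\qquad p=1,\qquad\tau=1,\qquad f_t(I)\subset\inter I.
$$
We do so from now on, unless we say otherwise. Then $K=[c_2,c_1]$, and $0$
and $c_3$ lie in $\inter K$. In particular, $f^2$ maps a neighborhood of
$v$ diffeomorphically into $K$. The definition of a family gives
\begin{equation}\label{dist}
\Big|\log\frac{Df_t(x')}{Df(x)}\Big|\lesssim|t|+\frac{|x'-x|}{|x|}
\qquad\text{if }|x'-x|\le|x|/2.
\end{equation}

\subsection{Itineraries}

The \emph{$L$-word} of a point under a map is the sequence of signs of its
iterates of order $0,\dots,L-1$. A \emph{kneading word} of $t$ is a word
of $f_t(0)$ under $f_t$. We order words of equal length by their first
differing symbol, using $-<0<+$, and reversing the order if an odd number
of symbols $+$ comes before. For every unimodal map, the $L$-word of $x$
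is then non-decreasing in $x$.

A word is \emph{maximal} if none of its blocks of consecutive symbols
exceeds the initial block of the same length. Kneading words are maximal.

\subsection{Known results}

We use three results about $f$. They hold because $f$ is Collet-Eckmann,
has only hyperbolic repelling periodic orbits, and is exact on $K$.

\smallskip\noindent
\emph{Ma\~n\'e's Theorem} \cite{MS}. For each $\delta>0$ there are
$C_\delta$ and $\lambda_\delta>1$ such that
$|Df^k(x)|\ge C_\delta^{-1}\lambda_\delta^k$ whenever
$x_0,\dots,x_{k-1}\notin B_\delta$.

\smallskip\noindent
\emph{Shen's estimate} (\cite[Theorem 1]{Sh}; see
\cite[Proposition 2.1(i)]{GS}). There is $\delta_*>0$ with the following
property. If $0<|x|<\delta_*$, $|x_j|\ge|x|$ for $0<j<k$, and
$|x_k|\le|x|$, then $|Df^k(x)|\ge1$. (The cited bound tends to infinity as
$x\to0$, so it survives the change of coordinates which puts $f$ in the
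form $v-|x|^\ell$ near $0$.)

\smallskip\noindent
\emph{Exponential mixing} (\cite[Corollaries A and B]{RL}, in their
version for $C^3$ non-flat maps; see also \cite[Corollary 2.19]{RS}).
There is an invariant probability $\mu=\rho\,dx$ on $K$, with $\rho\in L^q$
for some $q>1$, which mixes exponentially. Thus, for Borel sets $A$ and
Lipschitz functions $\psi$,
\begin{align}
\mu(A)&\lesssim|A|^\kappa,\label{Lq}\\
\|f^k_*(\psi\mu)-\mu(\psi)\mu\|&\lesssim\theta^k\operatorname{Lip}(\psi).
\label{mix}
\end{align}

\section{Expansion}\label{expansion}

\subsection{Derivatives along arbitrary orbits}

The next lemma is proved with the bound periods of \cite{BC}. It matters
that $\lambda$ does not depend on how close the orbit comes to $0$.

\begin{lemma}\label{exp}
There is $\lambda>1$ such that, for $x\in I$ and $k\ge1$:

{\rm(a)} $|Df^k(x)|\gtrsim\lambda^k\min_{0\le j<k}|x_j|^{\ell-1}$.

{\rm(b)} If $2|x_k|<\min_{1\le j\le k}|c_j|$, then
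$|Df^k(x)|\gtrsim\lambda^k$ and
$|x|\,|Df^k(x)|\gtrsim k^{-2}\min_{1\le j\le k}|c_j|$.
\end{lemma}

\begin{proof}
We may assume that $x_j\ne0$ for $j<k$. First we claim that there is
$a\in(0,1]$ such that $|Df^k(x)|\ge a$ whenever $|x_k|\le|x_j|$ for all
$j<k$. Let $i<k$ minimize $|x_i|$. If $|x_i|\ge\delta_*$, use Ma\~n\'e's
Theorem. Otherwise $|Df^{k-i}(x_i)|\ge1$ by Shen's estimate, and
$x_0,\dots,x_i$ satisfies the same hypothesis. The claim follows by
induction.

For $x\neq0$ near $0$, let the bound period $q=q(x)$ be the first $j\ge1$
with $|x_j-c_j|>|c_j|/(2j^2)$. By \eqref{dist}, for $1\le j\le q$,
$$
|x_j-c_j|\asymp|x|^\ell D_{j-1},\qquad
|Df^j(x)|\asymp|x|^{\ell-1}D_{j-1}.
$$
So $q$ is finite, by (G2), and
\begin{equation}\label{bound}
|x|\,|Df^q(x)|\gtrsim|c_q|/q^2,\qquad
|Df^q(x)|\gtrsim(|c_q|/q^2)^{1-1/\ell}D_{q-1}^{1/\ell}.
\end{equation}
We have $q(x)\to\infty$ as $x\to0$. By (G2) and (G3), there are
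$\lambda_1>1$ and $\delta_0>0$ such that
$|Df^q(x)|\ge(2/a)\lambda_1^q$ for $0<|x|<\delta_0$.

Call a piece of $j\ge0$ iterates outside $B_{\delta_0}$ free. Its
derivative grows exponentially in $j$, by Ma\~n\'e's Theorem, and is at
least $a$ if the next point lies in $B_{\delta_0}$. For $\lambda>1$ close
enough to $1$, it is therefore at least $(a/2)\lambda^j$ in that case.

Cut the orbit up to time $k$ into alternating free pieces and bound
periods. A complete bound period together with the preceding free piece
expands by at least $\lambda$ per iterate. There are two possible endings.
If the last piece is free, then $|Df^k(x)|\gtrsim\lambda^k$. If it is an
incomplete bound period starting at $x_i$, then
$|Df^k(x)|\gtrsim\lambda^k|x_i|^{\ell-1}$. This proves (a).

In the second case $|x_k|\ge|c_{k-i}|/2$, which the hypothesis of (b)
excludes. This gives the first bound in (b), and also the second if
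$|x|\ge\delta_0$. If $|x|<\delta_0$, use \eqref{bound} for the initial
bound period. The remaining pieces have total derivative $\gtrsim1$.
\end{proof}

\subsection{Following the critical value}\label{follow}

Fix $0<\eps<1/(4\ell)$, and let $r$ be small depending on $\eps$. Put
$$
n=n(r)=\min\{j:D_j\ge r^{\eps-1}\},\qquad
m=m(r)=\lceil(\log r)^2\rceil.
$$
By (G2), $n\lesssim\log(1/r)$, so $n<m$. By (G3),
\begin{equation}\label{early}
rD_j\lesssim r^\eps,\qquad|c_{j+1}|\ge r^{\eps/4}\qquad(0\le j\le n).
\end{equation}
Hence $\sum_{j<n}rD_j/|c_{j+1}|\to0$ as $r\to0$. By \eqref{dist} and
induction on $j\le n$, the map $f^j$ is a diffeomorphism on $[v-r,v+r]$,
and $\log|Df^j|$ has variation at most $1$ there. In particular,
\begin{equation}\label{early2}
|y_j-c_{j+1}|\lesssim rD_j,\qquad|y_j|\ge r^\eps
\qquad(|y-v|\le r,\ j\le n).
\end{equation}

\section{Statistics in the phase space}\label{statistics}

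\subsection{The invariant density}

For an interval $V$, let $\rho_V$ be the mean of $\rho$ on $V$. The proof
below follows an idea of Ledrappier \cite{Led}: most backward orbits carry
inverse branches with small distortion.

\begin{lemma}\label{density}
{\rm(a)} If $K$ is partitioned into intervals $V$ of length $h$, then
$\sum_V\int_V|\rho-\rho_V|\lesssim h^\kappa$.

{\rm(b)} $\rho\gtrsim1$ almost everywhere on $K$.

{\rm(c)} There is $\rho_0>0$ with
$\int_{B_s}|\rho-\rho_0|\lesssim s^{3/2}$. In particular
$\mu(B_s)\asymp s$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
Let $V\subset K$ have small length $h$, and let $u_k\ge0$ be given. Call
an orbit $x_0,\dots,x_N$ in $K$ admissible if $x_N\in V$ and
$|x_{N-k}|\ge u_k$ for $1\le k\le N$. Suppose that admissible orbits
satisfy
\begin{equation}\label{S}
\sum_{k=1}^N\frac{h}{|x_{N-k}|\,|Df^k(x_{N-k})|}\lesssim h^{1/2},
\end{equation}
and that $|Df^N(x_0)|\to\infty$ uniformly as $N\to\infty$.

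By \eqref{dist} and induction on $k$, the $k$-th pullback of $V$ along an
admissible orbit is diffeomorphic, of length at most
$2h/|Df^k(x_{N-k})|$. We obtain inverse branches $g:V\to I$ of $f^N$ with
distortion $1+O(h^{1/2})$. The intervals $g(V)$ have disjoint interiors,
and their total $\mu$-measure is at least $\mu(V)-\beta(V)$, where
$$
\beta(V)=\sum_{k\ge1}\mu(B_{u_k}\cap f^{-k}V).
$$
Invariance gives $\rho\ge\sum_g(\rho\circ g)|Dg|$ on $V$. Replace $\rho$
on each $g(V)$ by its mean. The error in $L^1(V)$ tends to $0$ as
$N\to\infty$, because the $g(V)$ are disjoint and shrink uniformly. So
\begin{equation}\label{lower}
\rho\ge(1-Ch^{1/2})\frac{\mu(V)-\beta(V)}{h}\ \text{ a.e.\ on }V,
\qquad
\int_V|\rho-\rho_V|\lesssim h^{1/2}\mu(V)+\beta(V).
\end{equation}

Take first $u_k=(h\lambda^{-k})^{1/(2\ell)}$. By Lemma \ref{exp}(a), the
$k$-th denominator in \eqref{S} is
$\gtrsim\lambda^ku_k^\ell=h^{1/2}\lambda^{k/2}$, so \eqref{lower} applies.
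By \eqref{Lq}, $\sum_V\beta(V)\le\sum_k\mu(B_{u_k})\lesssim h^\kappa$.
This proves (a). It also shows that $\mu(V)>\beta(V)$ for some $V$, so
$\rho$ is bounded below on that interval. Some $f^j$ maps it onto $K$, and
$\rho(x_j)\ge\rho(x)/|Df^j(x)|$. This proves (b).

Now take $V=B_s$ and $k_0=\lceil A\log(1/s)\rceil$. Let $u_k=0$ for
$k\le k_0$, and $u_k=\lambda^{-k/(2\ell)}$ for $k>k_0$. For a large
constant $A$, \eqref{Lq} gives $\beta(V)\lesssim s^2$. For small $s$,
(G3) gives $|c_j|\ge s^{1/4}$ for $1\le j\le k_0$.

For $k\le k_0$, the $k$-th denominator in \eqref{S} is thus
$\gtrsim s^{1/4}/k^2$, by Lemma \ref{exp}(b). For $k>k_0$, apply Lemma
\ref{exp}(b) to the last $k_0$ iterates and Lemma \ref{exp}(a) to the
others. The denominator is then
$\gtrsim\lambda^ku_k^\ell=\lambda^{k/2}$. So \eqref{lower} applies again,
and
$$
\int_{B_s}|\rho-\rho_{B_s}|\lesssim s^{3/2}(1+\rho_{B_s}).
$$
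It follows that
$|\rho_{B_{s'}}-\rho_{B_s}|\lesssim s^{1/2}(1+\rho_{B_s})$ for
$s/2\le s'\le s$. Hence $\rho_{B_s}$ is bounded and converges, at rate
$s^{1/2}$, to a limit $\rho_0$. By (b), $\rho_0>0$.
\end{proof}

\subsection{Mixing from a small window}

\begin{lemma}\label{BV}
If $\varphi$ is a probability density on $K$ of bounded variation, then
$\|f^k_*(\varphi\,dx)-\mu\|\lesssim\theta^k\|\varphi\|_{BV}$.
\end{lemma}

\begin{proof}
Partition $K$ into intervals $V$ of length $h$. Let $\psi_0$ be equal on
$V$ to the mean of $\varphi$ divided by $\rho_V$. By Lemma
\ref{density}, $|\psi_0|\lesssim\|\varphi\|_{BV}$ and
$\|\psi_0\rho-\varphi\|_{L^1}\lesssim h^\kappa\|\varphi\|_{BV}$.

Interpolate $\psi_0$ linearly on intervals of length $h^2$ around its
jumps. By \eqref{Lq}, the resulting function $\psi$ satisfies the same
bounds, and $\operatorname{Lip}(\psi)\lesssim h^{-2}\|\varphi\|_{BV}$. By
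\eqref{mix}, the norm to be estimated is
$\lesssim(h^\kappa+h^{-2}\theta^k)\|\varphi\|_{BV}$. Take
$h\asymp\theta^{k/3}$.
\end{proof}

Apply this to the uniform density on an interval $V\subset K$. Since $\mu$
charges both sides of $0$, so does $f^k(V)$ for some
$k\lesssim\log(4/|V|)$. We obtain the following \emph{separation
property}: two points at distance $u>0$, in $K$ or in a fixed small
neighborhood of $v$, have different words of length $C\log(4/u)$.

\begin{lemma}\label{window}
With the notation of \S\ref{follow}, let $y$ be uniform in an interval
$W\subset[v-r,v+r]$ with $|W|\ge r^{1+\eps}$.

{\rm(a)} For $j\ge n$, the law of $y_j$ is at most $Cr^{-2\eps}\mu$.

{\rm(b)} The law of the sequence $(y_j)_{j\ge m}$ is within $r^{10}$, in
total variation, of the law of a $\mu$-distributed orbit.
\end{lemma}

\begin{proof}
The interval $f^n(W)\subset K$ has length $\gtrsim r^{2\eps}$. By
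\S\ref{follow}, the density of $y_n$ has $BV$ norm $\lesssim r^{-2\eps}$.
Now (a) follows from Lemma \ref{density}(b) and invariance, and (b)
follows from Lemma \ref{BV}.
\end{proof}

\subsection{Visits to the critical point}

\begin{lemma}\label{var}
For every finite set $Q$ of non-negative integers and all
$\delta_j\in[0,1]$,
$$
\Var_\mu\Big(\sum_{j\in Q}1_{B_{\delta_j}}\circ f^j\Big)
\lesssim\sum_{j\in Q}\delta_j.
$$
\end{lemma}

\begin{proof}
Consider the covariance of the terms $i<j$. Put $k=j-i$ and
$s=\max\{\delta_i,\delta_j\}$. Approximating $1_{B_{\delta_i}}$ by a
Lipschitz function and using \eqref{Lq} and \eqref{mix}, we see that the
covariance is $O(\theta^k)$.

We claim that it is also $O(s^{1+\kappa})$. We may assume that $s$ is
small. Let $W=f(B_s)$ and $r=|W|\asymp s^\ell$. By \eqref{early2} and
Lemma \ref{window}(a), the proportion of $y\in W$ with $y_{k-1}\in B_s$ is
$\lesssim r^{-2\eps}s\lesssim s^{1/2}$. Pulling back through the critical
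point gives
$$
|B_s\cap f^{-k}B_s|\lesssim(rs^{1/2})^{1/\ell}\asymp s^{1+1/(2\ell)}.
$$
By Lemma \ref{density}(c), $\mu(B_s\cap f^{-k}B_s)$ satisfies the same
bound, and $\mu(B_s)^2\lesssim s^2$. This proves the claim.

A weighted geometric mean of the two bounds shows that the covariance is
$O((\delta_i+\delta_j)\theta^k)$, with a new $\theta<1$. Sum over $i$ and
$j$.
\end{proof}

\begin{lemma}\label{hit}
In the setting of Lemma \ref{window}, let $L\ge2m$ and $0<s\le1$. Let $P$
be the probability that $y_j\in B_s$ for some $j<L$. Then
$$
P\ge C^{-1}\min\{1,Ls\}-r^{10},\qquad 1-P\le C/(Ls)+r^{10}.
$$
\end{lemma}

\begin{proof}
For a $\mu$-distributed orbit, the number of visits to $B_s$ at times
$m\le j<L$ has mean $\asymp Ls$ and variance $\lesssim Ls$. Apply the
Cauchy-Schwarz and Chebyshev inequalities, and then Lemma \ref{window}(b).
\end{proof}

\section{The phase-parameter map}\label{phpa}

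\subsection{Shadowing}

Let $C_1\ge1$ be a large constant, fixed in the next proof. Put
$$
G(r,L)=\{y\in[v-r,v+r]:|y_j|>C_1r^{1/\ell}\text{ for }0\le j<L\}.
$$

\begin{lemma}\label{shadow}
Let $\eps>0$, let $r$ be small, and let $L\ge m(r)$. For $y\in G(r,L)$ and
$|t|\le2r$, there is an $f_t$-orbit $z_0,\dots,z_L$ with $z_L=y_L$ and
with the same $L$-word as $y$. The point $z_0=z_0(t,y)$ is $C^1$ in
$(t,y)$, we have $z_0(0,y)=y$, and
\begin{align}
|z_j-y_j|&\lesssim r^{1/\ell},\label{s1}\\
\Big|\log\frac{Df_t^L(z_0)}{Df^L(y)}\Big|
&\lesssim r\sum_{j<L}|y_j|^{-\ell},\label{s2}\\
\big|\partial_t\big(f_t(0)-z_0(t,y)\big)-1\big|
&\le r^{1/\ell-\eps}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma=\lambda^{1/2}$ and
$b_j=\sum_{k=1}^{L-j}\gamma^k/|Df^k(y_j)|$. Thus $b_L=0$ and
$b_j=\gamma(1+b_{j+1})/|Df(y_j)|$. By Lemma \ref{exp}(a),
$b_j\lesssim\sum_{k=1}^{L-j}\gamma^{-k}\max_{j\le i<j+k}|y_i|^{1-\ell}$.
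Therefore
\begin{equation}\label{b}
rb_j\lesssim r^{1/\ell},\qquad
\frac{rb_j}{|y_j|}\lesssim r\sum_{i=j}^{L-1}\gamma^{j-i}|y_i|^{-\ell}
\lesssim C_1^{-\ell},
\end{equation}
with constants independent of $C_1$.

Let $M=2\sup|\partial_tf_t|$, and let $V_j\subset I$ be the closed
interval of radius $Mrb_j$ around $y_j$. By \eqref{dist} and \eqref{b}, we
can fix $C_1$ so that, for $j<L$, $V_j$ does not contain $0$ and
$|Df_t|\ge|Df(y_j)|/\gamma$ on $V_j$. Then $f_t(V_j)$ contains the
interval of radius $Mr(1+b_{j+1})$ around $f_t(y_j)$. Since
$|f_t(y_j)-y_{j+1}|\le Mr$, it contains $V_{j+1}$.

Pulling back $z_L=y_L$, we obtain points $z_j\in V_j$. They are $C^1$ in
$(t,y)$ by the implicit function theorem. The first bound in \eqref{b}
gives \eqref{s1}. The second, summed over $j$ and inserted in
\eqref{dist}, gives \eqref{s2}.

For \eqref{s3} we may take $\eps$ small, and it suffices to get the
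exponent $1/\ell-O(\eps)$. Differentiating $f_t^L(z_0)=y_L$ shows that we
must compare
$$
\partial_tf_t(0)+\sum_{j<L}\frac{\partial_tf_t(z_j)}{Df_t^{j+1}(z_0)}
\qquad\text{with}\qquad
1=\tau=\partial_tf(0)+\sum_{j\ge0}\frac{\partial_tf(c_{j+1})}{Df^{j+1}(v)},
$$
where $\partial_tf$ denotes the derivative at $t=0$. The first terms
differ by $O(r)$.

Let $j<n=n(r)$. By \eqref{s1} and \eqref{early2},
$|z_j-c_{j+1}|\lesssim r^{1/\ell}+rD_j$. By Lemma \ref{exp}(a) and
\eqref{early}, $D_i\le r^{-O(\eps)}D_{j+1}$ for $i\le j$. So
$$
\Big|\log\frac{Df_t^{j+1}(z_0)}{Df^{j+1}(v)}\Big|
\lesssim\sum_{i\le j}\frac{r^{1/\ell}+rD_i}{|c_{i+1}|}
\lesssim\min\big\{r^{\eps/2},\ r^{-O(\eps)}(r^{1/\ell}+rD_{j+1})\big\}.
$$
Hence the $j$-th terms of the two sums differ by at most
$r^{-O(\eps)}(r^{1/\ell}/D_{j+1}+r)$. The total over $j<n$ is at most
$r^{1/\ell-O(\eps)}$.

It remains to bound the terms with $j\ge n$. In the first sum they
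contribute $O(b_n/D_n)=O(r^{1/\ell-\eps})$, because
$|Df_t(z_j)|\ge|Df(y_j)|/\gamma$. In the second they contribute
$$
O\Big(D_n^{-1}\sum_{k\ge1}|Df^k(c_{n+1})|^{-1}\Big)=O(r^{1-2\eps}),
$$
by Lemma \ref{exp}(a) and (G3).
\end{proof}

\subsection{Coupling}

\begin{prop}\label{coupling}
Let $\eps>0$, let $J\ni0$ be an interval of small length $r$, and let
$W=v+J$ and $L\ge m(r)$. There is a coupling of $t$, uniform in $J$, with
$y$, uniform in $W$, with the following property. Outside an event of
probability $CLr^{1/\ell}+r^{1/\ell-\eps}$, we have
$$
\sgn f_t^{j+1}(0)=\sgn y_j,\qquad|f_t^{j+1}(0)-y_j|\lesssim r^{1/\ell}
\qquad(0\le j<L).
$$
\end{prop}

\begin{proof}
Again it suffices to get the exponent $1/\ell-O(\eps)$ for small $\eps$.
Let $y\in G=G(r,L)$. By \eqref{s3}, the equation $f_t(0)=z_0(t,y)$ has a
unique solution $t=\Phi(y)$ in $[-2r,2r]$, and
\begin{equation}\label{Phi}
\Phi(y)=y-v+O(r^{1+1/\ell-\eps}).
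\end{equation}
The pair $(\Phi(y),y)$ satisfies the required conclusion. The map $\Phi$
is injective: $\Phi(y)$ determines $y_L$ and the $L$-word of $y$, and
these determine $y$.

Put $X(y)=\min\{1,r\sum_{j<L}|y_j|^{-\ell}\}$. By the implicit function
theorem, \eqref{s2} and \eqref{s3},
$$
\Phi'(y)=\frac{Df^L(y)}{Df_t^L(z_0)\ \partial_t(f_t(0)-z_0)}
\ge1-CX(y)-Cr^{1/\ell-\eps},
$$
and $\Phi'>0$. Outside $G$ we have $X\ge C_1^{-\ell}$.

Since $\mu(B_s)\lesssim s$ and $\ell>1$, we have
$\int\min\{1,r|x|^{-\ell}\}\,d\mu\lesssim r^{1/\ell}$. Use \eqref{early2}
for $j<n$, Lemma \ref{window}(a) for $n\le j<m$, and Lemma
\ref{window}(b) for $j\ge m$. This gives
$$
\E X\lesssim nr^{1-\ell\eps}+mr^{1/\ell-2\eps}+Lr^{1/\ell}+r^{10}.
$$

Let $\nu$ be the measure $r^{-1}\min\{1,\Phi'\}\,dy$ on
$W\cap G\cap\Phi^{-1}(J)$. It is dominated by the uniform law on $W$.
Since $\Phi$ is injective, $\Phi_*\nu$ is dominated by the uniform law on
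$J$. By the bounds above and \eqref{Phi}, the mass of $\nu$ is at least
$1-C\,\E X-Cr^{1/\ell-\eps}$. Put $t=\Phi(y)$ on this mass, and couple the
remainders arbitrarily.
\end{proof}

\section{Proof of Theorem A}\label{pfA}

The upper bound in (1) follows at once from Proposition \ref{coupling}.
Let $P_J$ and $P_W$ be the two laws on $L$-words, where $J=[-r/2,r/2]$ and
$W=v+J$.

\subsection{The lower bound}\label{lowerbound}

Fix $0<\eta\le1/4$. Choose $s\asymp(\eta r)^{1/\ell}$ with
$f(B_s)\subset[v-\eta r/2,v]$. Suppose that $y\in[v-r/2,v-\eta r]$ and
that $y_j\in B_s$ for some $j<L/2$. Then $y_{j+1}\ge y+\eta r/2$. By the
separation property, for small $r$ the $m$-word of $y_{j+1}$ is strictly
larger than that of $y$. So the $L$-word of $y$ is not maximal.

Non-maximal words have $P_J$-measure zero. With $\eta=1/4$, Lemma
\ref{hit} shows that their $P_W$-measure is
$\gtrsim\min\{1,Lr^{1/\ell}\}$. This completes the proof of (1).

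\subsection{Asymptotic singularity}

We need to follow the critical orbit beyond the range of Proposition
\ref{coupling}. We do this by using smaller windows around neighboring
good parameters. The next lemma concerns the original family, before
normalization.

\begin{lemma}\label{parhit}
For almost every good $t_0$ and every $\eta'>0$, the proportion of
$t\in[t_0-r/2,t_0+r/2]$ with
$\min_{1\le j\le L}|f_t^j(0)|\ge\eta'r^{1/\ell}$ tends to $0$ as $r\to0$
and $Lr^{1/\ell}\to\infty$.
\end{lemma}

\begin{proof}
Fix rational $\eta,\eta'>0$. Call $t$ an $(A,r)$-exception if
$|f_t^j(0)|\ge\eta'r^{1/\ell}$ for $1\le j\le Ar^{-1/\ell}$.

Let $t_1$ be good. Apply Proposition \ref{coupling} and Lemma \ref{hit} at
$t_1$, to the interval of length $ur$ centered at $t_1$. If $u$ is small
enough, the proportion of $(A,r)$-exceptions in this interval is at most
$$
C/(A\eta')+CAu^{1/\ell}+o(1)
$$
as $r\to0$, where $C$ depends on $t_1$. Choose $A$ large and then $u$
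small. We find rationals $A$, $u<1$ and $r_0$ such that this proportion is
at most $\eta$ for all $r<r_0$.

For given $(A,u,r_0)$, the set $E$ of all centers $t_1$ with this property
is closed. Countably many such sets cover the good parameters, so almost
every good $t_0$ is a density point of one of them. We can then cover
$[t_0-r/2,t_0+r/2]$, up to measure $o(r)$, by intervals of length $ur$
centered in $E$ and of total length at most $4r$. So the proportion in the
statement is at most $4\eta+o(1)$. Since $\eta$ and $\eta'$ range over a
countable set, the lemma follows.
\end{proof}

Let $t_0$ be as in Lemma \ref{parhit}, normalize at $t_0$, and let
$Lr^{1/\ell}\to\infty$. Let $\mathcal A$ consist of the $L$-words which
are not maximal, together with the $L$-words of the points of
$[v,v+r/2]$. By \S\ref{lowerbound} and Lemma \ref{hit},
$P_W(\mathcal A)\ge1-\eta-o(1)$ for every $\eta$. So it suffices to show
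that $P_J(\mathcal A)\to0$.

Let $\omega$ be the $m$-word of $v$. A kneading word in $\mathcal A$ is
the word of a point $y\ge v$, and $y_j\le v$ for $j\ge1$. So its initial
block of length $m$ is at least $\omega$, and its later blocks of length
$m$ are at most $\omega$.

Fix a small $\eta>0$. By \eqref{early2} and Lemma \ref{window}(a), there
are points $y^\pm\in G(r,m)$ with
$\eta r/3\le\pm(y^\pm-v)\le\eta r/2$. By the separation property, their
$m$-words satisfy $\omega^-<\omega<\omega^+$. The points
$z^\pm(t)=z_0(t,y^\pm)$ of Lemma \ref{shadow} have the words $\omega^\pm$
under $f_t$, and
$$
f_t(0)-z^\pm(t)=t+v-y^\pm+o(r).
$$

If $t\le-\eta r$, then $f_t(0)<z^-(t)$. The kneading word begins with a
block smaller than $\omega$, so it is not in $\mathcal A$.

If $t\ge\eta r$, then $f_t(0)\ge z^+(t)+\eta r/3$. By Lemma \ref{parhit},
for all such $t$ outside a set of measure $o(r)$, there is $1\le j\le L/2$
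with $f_t^{j+1}(0)>z^+(t)$. The kneading word then has a later block
larger than $\omega$, so again it is not in $\mathcal A$.

Thus $P_J(\mathcal A)\le2\eta+o(1)$, which proves (2).\qed

\section{Proof of Theorem B}\label{pfB}

Here $\ell=2$. By Corollary D(i), whose proof does not use Theorem B, we
may assume that the parameter is good, and we normalize it. Write
$R_i(0)=f^s(0)$, $I_{i+1}=\overline{B_\delta}$ and $J^*=\Xi_i(I_i^*)$. Let
$W\ni v$ be the pullback of $I_i^*$ by $f^{s-1}$. For $U\in\mathcal U_i$,
let $U'\subset W$ be the pullback of $U$.

We use the following facts from \cite[\S\S5, 7--9]{AM2}. They hold for
large $i$ at almost every non-regular parameter.
\begin{enumerate}
\item The intervals $I_i$ shrink to $0$, their endpoints are preimages of
the orientation reversing fixed point, and $R_i(0)\notin I_{i+1}$.
\item The branches of the first landing map to $I_i$ have distortion
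tending to $1$. Both components of $I_i\setminus I_i^*$ are longer than
$I_i^*$ by a factor tending to infinity. (This is decay of geometry,
combined with the Koebe Principle.)
\item For $t\in J^*$ there is an increasing homeomorphism $H_t$ which
conjugates $f$ to $f_t$ outside $B_\delta$ and preserves signs there. We
have $f_t(0)\in H_t(W)$ on the interval $J^*\ni0$, and $f_t(0)$ reaches
the two endpoints of $H_t(W)$ at the two ends of $J^*$. Moreover,
$\Xi_i(U)=\{t\in J^*:f_t(0)\in H_t(U')\}$.
\end{enumerate}

\subsection{The windows}

Let $r=|W|$. The interval $f^s(I_{i+1})$ contains a component of
$I_i\setminus I_i^*$. By (2), $r=o(|f(I_{i+1})|)=o(\delta^2)$.

An endpoint $a$ of $W$ never enters $B_\delta$, so it lies in $G(r,L)$ for
every $L$. Let $a(t)$ be a limit of $z_0(t,a)$ as $L\to\infty$. By Lemma
\ref{shadow}, the $f_t$-orbit of $a(t)$ has the same signs as the orbit of
$a$ and stays $O(r^{1/2})$-close to it. It therefore ends on the
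continuation of the repelling fixed point. Hence $a(t)=H_t(a)$ for
$t\in J^*\cap[-2r,2r]$. By \eqref{s3},
$$
f_t(0)-a(t)=t+v-a+o(r)\qquad(|t|\le2r).
$$
By (3), the endpoints of $J^*$ are within $o(r)$ of those of $J=W-v$.

Put $L=\lceil(\delta r^{1/2})^{-1/2}\rceil$. Then $L\ge r^{-1/4}$,
$Lr^{1/2}\to0$ and $L\delta\to\infty$. By Proposition \ref{coupling}, the
laws $P_{J^*}$ and $P_W$ on $L$-words are $o(1)$ apart.

\subsection{Words determine the landing branch}

Let $\mathcal A_U$ be the set of $L$-words of points of $U'$ which differ
from the words of both endpoints of $U'$. These endpoints never enter
$B_\delta$, so $H_t$ preserves their words. Words are monotone in the
point. Hence a point with word in $\mathcal A_U$ lies in $U'$, and a
parameter $t\in J^*$ with kneading word in $\mathcal A_U$ lies in
$\Xi_i(U)$. The sets $\mathcal A_U$ are therefore disjoint, and
\begin{equation}\label{dom}
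|U'|/|W|\ge P_W(\mathcal A_U),\qquad
|\Xi_i(U)|/|J^*|\ge P_{J^*}(\mathcal A_U).
\end{equation}

By Lemma \ref{hit}, a random $y\in W$ lies with probability $1-o(1)$ in
some $U'$ with landing time $k<L/2$. Since $0\in f^k(U')$, we have
$k>n(r)$. Suppose that $y$ shares its $L$-word with an endpoint of $U'$.
By the separation property, $y_k$ is then within $Ce^{-L/C}$ of
$\pm\delta$. By Lemma \ref{window}(a) and \eqref{Lq}, this happens with
probability $O(Lr^{-2\eps}e^{-L/C})=o(1)$.

Thus $\sum_UP_W(\mathcal A_U)\to1$. The right sides of \eqref{dom} form
two vectors, indexed by $U$, which are $o(1)$ apart in the $\ell^1$ norm
and have total mass $1-o(1)$. The left sides have total mass at most $1$,
so they too are $o(1)$ apart. Finally,
$|U'|/|W|=(1+o(1))|U|/|I_i^*|$ uniformly in $U$, by (2).\qed

\section{Proof of Theorem C}\label{pfC}

The constants in Proposition \ref{coupling} depend on the base parameter.
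We avoid any need for uniformity by using the proposition only to compute
conditional expectations.

We need the G\'al-Koksma lemma \cite[Lemma 1.5]{H}, in the following
form. Let $\varphi_n>0$ be bounded, and put $S_N=\sum_{n\le N}\varphi_n$.
Let $X_n\ge-\varphi_n$ be random variables with mean zero, such that
$\E(\sum_{N'<n\le N}X_n)^2\le C(S_N-S_{N'})$ for all $N'<N$. Then almost
surely
\begin{equation}\label{GK}
\sum_{n\le N}X_n=O\big((1+S_N)^{1/2}\log^{3/2+\eps}(2+S_N)\big).
\end{equation}
(The reference assumes $S_N\to\infty$. If $S_N$ is bounded, then
$\E\sum(X_n+\varphi_n)<\infty$ and \eqref{GK} is immediate.) In this
section $n$ is a free index.

\subsection{Discretization}

Countably many choices of a parameter interval, of $p$ and of $b$ in
\S\ref{normal} suffice for all good parameters. Times not divisible by $p$
contribute finitely many solutions. So we may assume that the parameter
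interval is $[0,1]$ and that $\delta_n\le1$, and consider only the good
parameters for which $p=1$ and $b=1$ are a valid choice.

Let $N_k=2^{2^k}$, $Q_k=[N_k,N_{k+1})$ and $r_k=2^{-N_{k-1}}$. Let
$\mathcal F_k$ be the algebra generated by the dyadic intervals of length
$r_k$. For $n\in Q_k$, let $\xi_n(t)=f_{t'}^n(0)$, where $t'$ is the left
endpoint of the atom of $\mathcal F_{k+3}$ containing $t$. For large $k$,
$$
|\xi_n(t)-f_t^n(0)|\le C^{N_{k+1}}2^{-N_{k+1}^2}\le r_k.
$$
Replacing $\delta_n$ by $\max\{0,\delta_n\pm r_k\}$ changes $M_N$ by
$O(1)$, by \eqref{Lq}. It therefore suffices to prove the asymptotic
formula for $\sum_{n\le N}Z_n$, where $Z_n$ is the indicator of
$|\xi_n|<\delta_n$.

\subsection{Conditional moments}

Fix a good $t_0$, with measure $\mu$. Let $J$ be the atom of
$\mathcal F_k$ containing $t_0$, and let $r=r_k$. Then $N_k=(\log_2r)^2$
and $N_{k+1}=(\log_2r)^4$.

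For large $k$, Proposition \ref{coupling} and Lemma \ref{window}(b) couple
$t$, uniform in $J$, with a $\mu$-distributed orbit $(x_n)$ of $f_{t_0}$.
With probability $1-O(r^\kappa)$, we have
$|\xi_n(t)-x_n|\lesssim r^{1/\ell}$ for all $n\in Q_k$. By \eqref{Lq}, the
probability that some such $x_n$ lies within $O(r^{1/\ell})$ of
$\pm\delta_n$ is also $O(r^\kappa)$. So, for large $k$, the law of
$(Z_n)_{n\in Q_k}$ on $J$ is within $N_{k+1}^{-4}$ of the law of
$(1_{B_{\delta_n}}(x_n))_{n\in Q_k}$.

For $n\in Q_k$, put $e_n=\E(Z_n|\mathcal F_k)$ and
$\varphi_n=\delta_n+n^{-2}$. We conclude that
\begin{equation}\label{mean}
e_n(t_0)=\mu(B_{\delta_n})+O(n^{-2}).
\end{equation}
By Lemmas \ref{density} and \ref{var}, there is also an integer $A=A(t_0)$
such that, at $t_0$ and for all large $k$,
\begin{equation}\label{cond}
e_n\le A\varphi_n\quad(n\in Q_k),\qquad
\Var\Big(\sum_{n\in Q}Z_n\,\Big|\,\mathcal F_k\Big)
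\le A\sum_{n\in Q}\varphi_n\quad(Q\subset Q_k).
\end{equation}

\subsection{Conclusion}

Fix an integer $A$. Let $E_k\in\mathcal F_k$ be the set where
\eqref{cond} holds, and put $X_n=1_{E_k}(Z_n-e_n)$ for $n\in Q_k$. Then
$X_n\ge-A\varphi_n$, $X_n$ is $\mathcal F_{k+3}$-measurable, and
$\E(X_n|\mathcal F_k)=0$. So variables from blocks $Q_k$ and $Q_{k'}$ are
orthogonal if $|k-k'|\ge3$. Splitting the blocks according to $k$ modulo
$3$, we get
$$
\E\Big(\sum_{N'<n\le N}X_n\Big)^2\le3A\sum_{N'<n\le N}\varphi_n.
$$
Hence \eqref{GK} holds almost everywhere, simultaneously for all $A$.

At a good $t_0$, for $A=A(t_0)$, we have $X_n=Z_n-e_n$ for all large $n$.
Moreover, $\sum_{n\le N}e_n=M_N+O(1)$ by \eqref{mean}, and
$1+S_N\asymp1+M_N$ by Lemma \ref{density}(c). This proves the
theorem.\qed

\section{Proof of Corollary D}\label{pfD}

The last assertion follows from the others by Theorem C and Lemma
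\ref{density}(c). Indeed, we may assume that $\delta_n\to0$, and for a
non-increasing sequence $\sum\delta_n$ and $\sum\delta_{pn}$ converge or
diverge together.

A Collet-Eckmann map is only finitely renormalizable. Suppose that its
critical orbit is infinite and that its last renormalization has only
repelling periodic orbits. That renormalization is then conjugate on its
core to a tent map of slope greater than $\sqrt2$, so it is exact there
\cite{MS}. This is how (G1) is checked below.

\subsection{Analytic families}

Conditions (G1)--(G3) hold at almost every non-regular parameter, by
\cite[\S\S8, 10]{AM2}. At almost every such parameter the family is also
transverse to the topological class \cite[\S8.1]{AM2}. This implies (G4),
as observed in \cite{AM4}. We recall the reason.

The tangent space to the class is a hyperplane. Its elements have the form
$w=\alpha\circ f-\alpha Df$ on the critical orbit, with $\alpha$
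continuous \cite[Theorem 8.10]{ALM}. The functional
$\tau(w)=\sum_{j\ge0}w(c_j)/Df^j(v)$ vanishes on such $w$, because the sum
telescopes. It is not the zero functional, since $\tau((1-x^2)^N)\to1$ as
$N\to\infty$. So its kernel is exactly the tangent space. This proves (i).

\subsection{Smooth families}

In a generic $C^k$ family, almost every non-regular parameter satisfies
(G2) and (G3) and has a renormalization with only repelling periodic
orbits \cite[\S10]{AM2}. It remains to exclude $\tau=0$ and finite
critical orbits.

For a family $F$ over a compact interval, let $Y_i(F)$ be the set of
parameters such that $D_j\ge i^{-1}(1+1/i)^j$ for all $j$, and either
$\tau=0$ or two of $c_0,\dots,c_i$ coincide. These conditions are closed
in the pair $(F,t)$, because the series for $\tau$ converges uniformly
under the first one. Hence $F\mapsto|Y_i(F)|$ is upper semicontinuous. By
(i), it vanishes on the non-trivial analytic families, which are dense
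\cite[\S5]{AM2}. So it vanishes for all $i$ on a residual set. This proves
(ii).

\subsection{Higher degree}

Locally in $t$, restrict $x\mapsto t-x^d$ to a fixed invariant interval.
Only countably many parameters have a finite critical orbit. Almost every
non-regular, finitely renormalizable parameter is Collet-Eckmann
\cite[Theorem 1.1]{ALS}. Its periodic orbits are then repelling, since the
Schwarzian derivative is negative, and $\tau\ne0$ by Levin's theorem
\cite{Lev}. By the Main Theorem of \cite{GS}, each such parameter is a
density point of the polynomially recurrent ones. So (G3) holds almost
everywhere, which proves (iii).\qed

\end{document}
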